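\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand\SL{\mathrm{SL}}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Thinness is not generic]{Thinness is not generic in finitely generated subgroups of $\SL_n(\ZZ)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for all large $n$ there is a finitely presented Zariski dense subgroup $\Gamma$ of $\SL_n(\ZZ)$ in which two elements drawn uniformly from a large Euclidean ball generate an arithmetic abelian group with probability close to $1$, while $k$ such elements generate all of $\Gamma$ with probability at least $1-Ce^{-ck}$. This disproves a prediction of Fuchs and Rivin, for both the ordinary and the symmetrized ball. On the other hand, in no Zariski dense subgroup does the probability of generating a thin free group tend to $0$. We also show that generic thinness fails in $\SL_n(\ZZ)$ itself, for every $n\geq3$, in a left-invariant metric quasi-isometric to the word metric.
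\end{abstract}

\section{Introduction}

A subgroup of $\mathrm{GL}_n(\ZZ)$ is \emph{thin} when it has infinite index in the group of integer points of its Zariski closure. Sarnak asked whether a typical finitely generated matrix group is thin (see \cite{Sa}, \cite{Fu}). To make this precise one fixes a Zariski dense subgroup $\Gamma$ of $\SL_n(\ZZ)$, draws $k\geq 2$ elements from it, and examines the group they generate.

In the \emph{combinatorial} model the elements are long random words in generators of $\Gamma$. Here the answer is the same for every finitely generated $\Gamma$. With probability tending to $1$ the random subgroup is free, by Aoun \cite{Ao}, and Zariski dense, by Rivin \cite{Ri}. For $n\geq3$ it is therefore thin.

Arithmetic applications call for ordering matrices by size instead. This is the \emph{Euclidean} model. Write $\|\cdot\|$ for the operator norm, and put
$$B_X=\{g\in\Gamma\;|\;\|g\|\leq X\},\qquad B_X'=\{g\in\Gamma\;|\;\|g\|,\|g^{-1}\|\leq X\}.$$
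Let $\mu_X$ be the uniform measure on $k$-tuples from one of these two balls. \emph{All our statements hold for either choice.} Fuchs and Rivin \cite{FR} showed that when $\Gamma=\SL_n(\ZZ)$, a random tuple from $B'_X$ generates a thin free group with probability tending to $1$. Bulinski, Ostafe and Shparlinski \cite{BOS} corrected and sharpened the case $n=2$. Han and Yang \cite{HY} proved generic freeness for actions with contracting elements, under growth hypotheses.

At the end of \cite{FR} it is predicted, by analogy with the combinatorial model, that the lattice can be replaced by any Zariski dense subgroup. Our main result is that this is false. The random subgroup need not be free, Zariski dense or thin, and it need not even be a proper subgroup.

\begin{thm}\label{main}
Let $\epsilon>0$. For every sufficiently large $n$ there is a finitely presented Zariski dense subgroup $\Gamma$ of $\SL_n(\ZZ)$ with the following properties.
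\begin{enumerate}[\rm(i)]
\item We have
$$\liminf_{X\to\infty}\mu_X\big(\{(g_1,g_2)\;|\;\langle g_1,g_2\rangle\cong\ZZ^2\text{ and is not thin}\}\big)\geq1-\epsilon.$$
\item There are $C,c>0$ such that, for all $k$,
$$\liminf_{X\to\infty}\mu_X\big(\{(g_1,\dots,g_k)\;|\;\langle g_1,\dots,g_k\rangle=\Gamma\}\big)\geq1-Ce^{-ck}.$$
\end{enumerate}
If $\epsilon>1/3$, any $n\geq145$ will do.
\end{thm}

The group $\Gamma$ is not pathological in the usual ways. It is a right-angled Artin group, and it is \emph{undistorted}, meaning that the word length of $g\in\Gamma$ is $O(\log\|g\|)$. Theorem~\ref{main} comes from the following description of its balls.

\begin{thm}\label{balls}
Let $r\geq1$, $n>6r2^r$ and $\epsilon>0$. There is an undistorted Zariski dense subgroup
$$\Gamma=(F_1\times\cdots\times F_r)*E$$
of $\SL_n(\ZZ)$, where each $F_j$ is free of rank $3$ and fixes the last basis vector and $E$ is free of finite rank, such that the following hold for some $\delta>0$ and all large $X$.
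\begin{enumerate}[\rm(a)]
\item Both $|B_X|$ and $|B_X'|$ are $\asymp X^\delta(\log X)^{-3/2}$.
\item The commutator subgroups $K_j=[F_j,F_j]$ contain equally many elements of the ball, and together they contain a proportion at least $1-\epsilon$ of it.
\end{enumerate}
\end{thm}

The case $r=1$ already matters for sieving. For every $n\geq13$ it gives a finitely generated, free, undistorted, Zariski dense subgroup of $\SL_n(\ZZ)$ in which $99$ percent of every large ball has last column $(0,\dots,0,1)^t$. These balls do not equidistribute modulo any large prime, and most of their elements have reducible characteristic polynomial. The affine sieve for general thin groups \cite{BGS}, \cite{SGS} orders the group by word length. The example shows that its equidistribution input has no Euclidean counterpart in that generality.

In the other direction, the $\epsilon$ in Theorem~\ref{main} cannot be removed.

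\begin{thm}\label{lower}
Let $n\geq3$ and $k\geq2$, and let $\Gamma$ be any Zariski dense subgroup of $\SL_n(\ZZ)$. Then
$$\limsup_{X\to\infty}\mu_X\big(\{(g_1,\dots,g_k)\;|\;\langle g_1,\dots,g_k\rangle\text{ is free, Zariski dense and thin}\}\big)>0.$$
\end{thm}

Finally, the same mechanism shows that generic thinness in the lattice itself is not a consequence of its coarse geometry.

\begin{thm}\label{lattice}
Let $n\geq3$. There is a function $\nu$ on $\SL_n(\ZZ)$ and a constant $C$ with
$$\nu(gh)\leq\nu(g)\nu(h),\qquad\nu(g^{-1})=\nu(g),\qquad\|g\|\leq\nu(g)\leq(2\|g\|)^C,$$
such that two elements drawn uniformly from $\{\nu\leq X\}$ generate a subgroup of finite index with probability bounded away from $0$ as $X\to\infty$. Moreover Theorem~\ref{main}(ii) holds for these balls, with $\Gamma=\SL_n(\ZZ)$.
\end{thm}

The idea is as follows. If a family of matrices has counting function $X^\delta(\log X)^{-3/2}$, then a typical product of its members of given large size has one huge factor and a bounded remainder. We arrange for the huge factors of independent samples to lie, with positive probability, in different commuting subgroups. They then cancel in commutators, and the bounded remainders generate $\Gamma$.

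The ``one big jump'' principle is classical in probability \cite{CNW}. It governs certain random walks on free products \cite{Ca}, and the groups of convergent type in variable negative curvature built by Dal'bo, Otal and Peign\'e \cite{DOP}, \cite{Pe}. That $\ZZ^3$-covers are of convergent type goes back to Rees \cite{Re}. Adding a dimension in order to form a free product is a known device (see \cite{DGK}). What we add is a realization of this principle by the norm of integer matrices in a finitely generated Zariski dense group, and the use of commuting factors to recover the whole group from random elements.

The paper is arranged as follows. Section~\ref{sl2} contains the counting estimates in $\SL_2(\ZZ)$. In Section~\ref{sln} we build $\Gamma$ and prove Theorems~\ref{balls} and~\ref{main}. Theorems~\ref{lower} and~\ref{lattice} are proved in Sections~\ref{general} and~\ref{norms}. Section~\ref{future} lists questions which we leave open.

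\section{Subgroups of $\SL_2(\ZZ)$}\label{sl2}

Fix a Schottky group $F_0<\SL_2(\ZZ)$ of rank $3$, for instance one generated by high powers of three hyperbolic matrices with distinct fixed points. Its limit set $\Lambda\subset\mathbb P^1(\RR)$ is closed and nowhere dense, and $F_0$ acts freely on the complement. Let $\delta>0$ be twice the Hausdorff dimension of $\Lambda$. We use the following case of the orbit counting theorem for abelian covers of convex cocompact manifolds. It is stated in terms of the norm, using $d(i,xi)=2\log\|x\|$.

\begin{thm}[Pollicott--Sharp \cite{PS}; see also Oh--Pan \cite{OP}]\label{ps}
As $X\to\infty$,
$$\#\{x\in[F_0,F_0]\;|\;\|x\|\leq X\}\asymp X^\delta(\log X)^{-3/2}.$$
\end{thm}

For $X\geq1$ put
$$w(X)=X^\delta(1+\log X)^{-3/2}.$$

\begin{defn}
Let $A$ be a set with a \emph{size} function $|\cdot|:A\to[1,\infty)$. We say that $A$ has \emph{mass at most $\alpha$} if $\#\{a\in A\;|\;|a|\leq X\}\leq\alpha w(X)$ for all $X\geq1$.
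\end{defn}

Sets of matrices are sized by the norm unless we say otherwise. Finite sets have finite mass, since $\inf w>0$. The next lemma holds for any $\delta>0$.

\begin{lemma}\label{mass}
Suppose that $A$ and $B$ have masses at most $\alpha$ and $\beta$.
\begin{enumerate}[\rm(a)]
\item If all sizes in $A$ are multiplied by at least $R\geq1$, the resulting mass is at most $\alpha R^{-\delta}(1+\log R)^{3/2}$.
\item The set $A\times B$, with size $|a|\,|b|$, has mass at most $C_0\alpha\beta$, where $C_0$ depends only on $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), no element has new size less than $R$, and for $X\geq R$ we have $1+\log X\leq(1+\log R)(1+\log(X/R))$.

For (b), sort the pairs by the integer $j$ with $e^j\leq|a|<e^{j+1}$. The number of pairs of size at most $X$ is at most
$$\alpha\beta\sum_{0\leq j\leq\log X}w(e^{j+1})w(Xe^{-j})
=\alpha\beta e^\delta X^\delta\sum_{0\leq j\leq\log X}\frac1{(j+2)^{3/2}(1+\log X-j)^{3/2}}.$$
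In every term one of the two factors in the denominator is at least a constant times $(1+\log X)^{3/2}$. The reciprocals of the other factor have a bounded sum.
\end{proof}

For a free group $F$ of rank $3$ with a chosen basis, let $m:F\to\ZZ^3$ be the abelianization map, and write $|m|$ for the supremum norm on $\ZZ^3$.

\begin{prop}\label{free}
Let $r\geq1$ and $\theta>0$. There are a conjugate $F$ of $F_0$ in $\SL_2(\ZZ)$ and a number $0<\eta<1$ such that, with $K=[F,F]$, the following hold.
\begin{enumerate}[\rm(a)]
\item The set $K\setminus\{1\}$ has mass at most $\eta$, and for all large $X$,
$$\#\{x\in K\;|\;\|x\|\leq X\}\geq\theta^{-1}\eta^2w(X).$$
\item For all sufficiently large $\lambda$, the set $F\setminus K$, with size $\|x\|\lambda^{|m(x)|/r}$, has mass at most $\eta^2$.
\item There are a vector $u$, a linear form $f$ and $c>0$ such that $|f(xu)|\geq c\|x\|$ for all $x\in F$.
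\end{enumerate}
\end{prop}

\begin{proof}
Choose a nonzero $u\in\ZZ^2$ with $[u]\notin\Lambda$, and let $f=\det(u,\cdot)$. If $x\in F_0\setminus\{1\}$, then $x$ does not fix $[u]$, so $f(xu)\neq0$. Any limit $y$ of $x/\|x\|$ along distinct elements of $F_0$ has rank one, with image and kernel in $\Lambda$, so $f(yu)\neq0$ as well. Hence
\begin{equation}\label{trans2}
|f(xu)|\gg\|x\|\qquad(x\in F_0\setminus\{1\}).
\end{equation}
Let $T=1+u\otimes f\in\SL_2(\ZZ)$. Then
$$T^LxT^{-L}=-L^2f(xu)\,u\otimes f+O(L\|x\|).$$
So for large $L$ we have $\|T^LxT^{-L}\|\asymp L^2\|x\|$ for all $x\in F_0\setminus\{1\}$, with constants independent of $L$.

Put $F=T^LF_0T^{-L}$ and $\eta=L^{-3\delta/2}$. By Theorem~\ref{ps} and Lemma~\ref{mass}(a), the mass of $K\setminus\{1\}$ is $O(L^{-2\delta}(\log L)^{3/2})$. By the lower bound in Theorem~\ref{ps}, the count in (a) is $\gg L^{-2\delta}w(X)$ once $X$ is large in terms of $L$. Since $\eta^2=L^{-3\delta}$, both parts of (a) hold for large $L$. Fix such an $L$.

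For each $m\in\ZZ^3$ choose $y_m\in F$ with abelianization $m$ and $\|y_m^{-1}\|\leq D^{|m|}$, where $D$ depends only on $F$. Put $R=\lambda^{1/r}/D$. The map $x\mapsto xy_m^{-1}$ sends the coset $Ky_m$ bijectively to $K$, and
$$\|x\|\lambda^{|m|/r}\geq R^{|m|}\|xy_m^{-1}\|.$$
By Lemma~\ref{mass}(a), the mass in (b) is at most a constant times
$$\sum_{m\neq0}R^{-\delta|m|}(1+|m|\log R)^{3/2},$$
which tends to $0$ as $\lambda\to\infty$.

Finally, $T$ fixes $u$ and $f$, so (\ref{trans2}) holds for $F$ with a different constant. It survives a small perturbation of $f$. A perturbation with $f(u)\neq0$ gives (c).
\end{proof}

\section{Subgroups of $\SL_n(\ZZ)$ for large $n$}\label{sln}

\subsection{Ping-pong}

An element $p\in\SL_n(\RR)$ is \emph{proximal} if it has a simple eigenvalue of strictly largest modulus. In that case $\|p^N\|\to\infty$, and $p^N/\|p^N\|$ converges up to sign to $u_p\otimes f_p$, where $u_p$ is a unit vector, $f_p$ is a unit linear form, and $f_p(u_p)\neq0$. We need the following quantitative form of the ping-pong argument of Tits \cite{Ti72} (compare \cite{BG}).

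\begin{lemma}\label{pingpong}
Let $\mathcal P$ be a finite set of proximal elements, let $0<c\leq1$ and let $R\geq1$. The following holds for all large $N$. Suppose that $l\geq1$, $p_1,\dots,p_l\in\mathcal P$ and $h_0,\dots,h_l\in\SL_n(\RR)$ satisfy
$$\|h_0u_{p_1}\|\geq c\|h_0\|,\qquad\|f_{p_l}\circ h_l\|\geq c\|h_l\|,$$
$$|f_{p_i}(h_iu_{p_{i+1}})|\geq c\|h_i\|\qquad(0<i<l).$$
Then
$$\|h_0p_1^Nh_1\cdots p_l^Nh_l\|\geq R^l\,\|h_0\|\,\|h_1\|\cdots\|h_l\|.$$
\end{lemma}

\begin{proof}
Take $N$ so large that every $p\in\mathcal P$ satisfies $\|p^N\|\geq4R/c^2$ and $p^N=\pm\|p^N\|(u_p\otimes f_p+E_p)$ with $\|E_p\|\leq c^2/8$. If $\|\xi\|\leq2$ and $|f_p(h\xi)|\geq\frac c2\|h\|$, then
\begin{equation}\label{step}
p^Nh\xi=t(u_p+e),\qquad|t|\geq\frac{2R}c\|h\|,\qquad\|e\|\leq\frac c2.
\end{equation}
Start with a unit vector $\xi$ such that $|f_{p_l}(h_l\xi)|\geq c\|h_l\|$, and apply (\ref{step}) for $i=l,l-1,\dots,1$. This is possible at each stage, because
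$$|f_{p_i}(h_i(u_{p_{i+1}}+e))|\geq\tfrac c2\|h_i\|\qquad\text{whenever }\|e\|\leq c/2.$$
At the end, $\|h_0(u_{p_1}+e)\|\geq\frac c2\|h_0\|$. Multiplying these estimates proves the lemma.
\end{proof}

\subsection{A Zariski dense free product}

For $d<n$ we regard $\SL_d(\ZZ)$ as the upper left block of $\SL_n(\ZZ)$. This does not change norms.

\begin{prop}\label{product}
Let $H<\SL_d(\ZZ)$ and $n>d\geq2$. Suppose that there are a vector $u_0\in\RR^d$, a linear form $f_0$ on $\RR^d$ and $c_0>0$ with $|f_0(hu_0)|\geq c_0\|h\|$ for all $h\in H$. Then there is an integer $q$ with the following property. For every $R\geq2$ there are $\gamma_1,\dots,\gamma_q\in\SL_n(\ZZ)$, generating a Zariski dense subgroup $E$, such that
\begin{equation}\label{normbound}
\|h_0s_1h_1\cdots s_lh_l\|\geq R^l\,\|h_0\|\,\|h_1\|\cdots\|h_l\|
\end{equation}
whenever $h_i\in H$, $s_i\in\{\gamma_1^{\pm1},\dots,\gamma_q^{\pm1}\}$, and $h_i\neq1$ for each $i$ with $s_{i+1}=s_i^{-1}$. In particular $E$ is free and $\langle H,E\rangle=H*E$.
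\end{prop}

\begin{proof}
The hypothesis holds, with constant $c_0/2$, on a bounded neighbourhood of $(u_0,f_0)$. On that neighbourhood,
$$|f_0(hu_0)-f_0(u_0)|\geq\tfrac{c_0}4\|h\|$$
for all $h$ outside a fixed finite subset of $H$. For each $h\neq1$ in that subset, the left side vanishes only on a proper subvariety of pairs $(u_0,f_0)$. We may therefore take $u_0$ and $f_0$ rational and assume that the left side is $\gg\|h\|$ for all $h\neq1$. Put
$$u=u_0+e_n,\qquad f=f_0-f_0(u_0)e_n^*,$$
and clear denominators. Then $u$ and $f$ are integral, and
\begin{equation}\label{transn}
f(u)=0,\qquad|f(hu)|\gg\|h\|\quad(h\in H\setminus\{1\}).
\end{equation}

Let $p_0\in\SL_2(\ZZ)<\SL_n(\ZZ)$ be hyperbolic with positive trace. Both $p_0$ and $p_0^{-1}$ are proximal, and for every $N\geq1$ the Zariski closure of $\langle p_0^N\rangle$ is the same one-dimensional torus $S$. We choose conjugates $p_1,\dots,p_q$ of $p_0$ under $\SL_n(\ZZ)$ so that, with $\mathcal P=\{p_1^{\pm1},\dots,p_q^{\pm1}\}$,
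\begin{itemize}
\item $f(u_p)\neq0$ and $f_p(u)\neq0$ for all $p\in\mathcal P$;
\item $f_p(u_{p'})\neq0$ for all $p,p'\in\mathcal P$ with $p'\neq p^{-1}$;
\item the corresponding conjugates of $S$ generate the algebraic group $\SL_n$.
\end{itemize}
This can be done one conjugate at a time. The first two requirements impose nonempty Zariski open conditions on the next conjugating element. The tori chosen so far generate a closed connected subgroup. If it is proper, then the requirement that the next torus not lie in it is also a nonempty open condition, since $\SL_n$ is almost simple. As $\SL_n(\ZZ)$ is Zariski dense, all the conditions can be met. The dimension of the subgroup increases at each step, so the process ends.

Now conjugate all the $p_j$ by $1+t\,u\otimes f\in\SL_n(\ZZ)$, for a large integer $t$. This preserves the second and third properties. By the first, $u_p$ and $f_p$ become as close as we like to $\pm u/\|u\|$ and $\pm f/\|f\|$. So (\ref{transn}) gives $c>0$ with
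$$|f_p(hu_{p'})|\geq c\|h\|\qquad(p,p'\in\mathcal P,\ h\in H\setminus\{1\}).$$
After decreasing $c$, this also holds for $h=1$ when $p'\neq p^{-1}$. Taking $p'=p$ shows that $\|hu_p\|$ and $\|f_p\circ h\|$ are at least $c\|h\|$ for all $h\in H$. Lemma~\ref{pingpong} now gives (\ref{normbound}) for $\gamma_j=p_j^N$ with $N$ large. The third property shows that $E$ is Zariski dense.
\end{proof}

\subsection{Proof of Theorem~\ref{balls}}

Let $\theta>0$ be small in terms of $r$ and $\epsilon$, and take $F$, $K$ and $\eta$ from Proposition~\ref{free}. Let $M$ be a power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ whose norm $\lambda$ is large enough for part (b) of that proposition.

For $h=(x_1,\dots,x_r)\in F^r$, let $\tau(h)\in\SL_{6r}(\ZZ)$ be the block diagonal matrix with blocks $M^a$, where $a$ runs through the $3r$ coordinates of $m(x_1),\dots,m(x_r)$. Put
$$\pi(h)=x_1\otimes\cdots\otimes x_r\otimes\tau(h)\in\SL_d(\ZZ),\qquad d=6r2^r.$$
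This is a homomorphism, and
\begin{equation}\label{pinorm}
\|\pi(h)\|=\|\pi(h)^{-1}\|=\lambda^{\max_j|m(x_j)|}\prod_{j}\|x_j\|\;\geq\;\prod_j\|x_j\|\lambda^{|m(x_j)|/r}.
\end{equation}
Nontrivial elements of $F$ have norm greater than $1$, so $\pi$ is injective. Write its image as $H=F_1\times\cdots\times F_r$. The copy of $x\in K$ in $K_j$ has the same norm as $x$.

We first count $H$. Size $F\setminus\{1\}$ by $\|x\|\lambda^{|m(x)|/r}$. By Proposition~\ref{free} it has mass at most $\eta+\eta^2\leq2\eta$. An element of $H\setminus\bigcup_jK_j$ has either exactly one nontrivial coordinate, which lies outside $K$, or $l\geq2$ nontrivial coordinates. By (\ref{pinorm}) and Lemma~\ref{mass}(b), the mass of $H\setminus\bigcup_jK_j$ is at most
\begin{equation}\label{Hrest}
r\eta^2+\sum_{l=2}^r\binom rlC_0^{l-1}(2\eta)^l\leq C_1\eta^2,
\end{equation}
where $C_1$ depends only on $r$ and $\delta$. In particular $H$ has finite mass, say at most $\alpha$.

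Next we check the hypothesis of Proposition~\ref{product}. The matrix $M$ is positive definite, and $(1,0)$ is orthogonal to neither of its eigenvectors. So the vector $e=(1,0,\dots,1,0)$ satisfies $\langle\tau(h)e,e\rangle\gg\|\tau(h)\|$. With $u$ and $f$ from Proposition~\ref{free}(c), the hypothesis holds for
$$u_0=u^{\otimes r}\otimes e,\qquad f_0=f^{\otimes r}\otimes\langle\,\cdot\,,e\rangle.$$
Let $\Gamma=H*E$ be the resulting group, for a large value of $R$. It is Zariski dense. It is undistorted by (\ref{normbound}) and (\ref{pinorm}), because Schottky groups are undistorted.

Every element of $\Gamma\setminus H$ has the form $h_0(s_1h_1)\cdots(s_lh_l)$ of Proposition~\ref{product}, with $l\geq1$. Give each pair $(s,h)$ the size $R\|h\|$. By Lemma~\ref{mass}(a), the set of these pairs has mass at most
$$\beta=2q\alpha R^{-\delta}(1+\log R)^{3/2}.$$
Here $q$ and $\alpha$ do not depend on $R$. By (\ref{normbound}) and Lemma~\ref{mass}(b), the mass of $\Gamma\setminus H$ is at most $\alpha\sum_{l\geq1}(C_0\beta)^l$. We take $R$ so large that this is at most $\eta^2$.

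Together with (\ref{Hrest}), this shows that $\Gamma$ has finite mass, and that at most $(C_1+1)\eta^2w(X)$ elements of $B_X$ lie outside $\bigcup_jK_j$. On the other hand, each $K_j$ meets both $B_X$ and $B_X'$ in exactly $\#\{x\in K\;|\;\|x\|\leq X\}$ elements. For large $X$ this number is at least $\theta^{-1}\eta^2w(X)$. Since $B_X'\subset B_X$, statement (a) follows, and so does (b) once $\theta\leq\epsilon/(C_1+1)$. \qed

\subsection{Proof of Theorem~\ref{main}}

Choose $r\geq3$ with $1/r<\epsilon$, and let $n>6r2^r$. For $r=3$ this means $n\geq145$. Choose $\epsilon'>0$ with $(1-\epsilon')^2(1-1/r)>1-\epsilon$, and let $\Gamma$ be the group just constructed, with $\epsilon'$ in place of $\epsilon$. It is finitely presented.

\medskip
\noindent{\it Part} (i). By Theorem~\ref{balls}(b), for large $X$ the following happens with probability at least $1-\epsilon$: the elements $g_1$ and $g_2$ are nontrivial, and they lie in $K_i$ and $K_j$ for some $i\neq j$. In that case $\langle g_1,g_2\rangle\cong\ZZ^2$.

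On $K_i\times K_j$ the factor $\tau$ is trivial. Hence $g_1$ and $g_2$ are the images of hyperbolic matrices $x$ and $y$ under the homomorphism $\SL_2\times\SL_2\to\SL_n$ given by the $i$th and $j$th tensor factors. The image of the product of the centralizers of $x$ and $y$ is a two-dimensional $\RR$-split torus $S$, which contains the Zariski closure of $\langle g_1,g_2\rangle$. The group $S(\RR)$ is the product of $\RR^2$ and a finite group. Its discrete subgroup $S\cap\mathrm{GL}_n(\ZZ)$ therefore contains $\langle g_1,g_2\rangle\cong\ZZ^2$ with finite index. So $\langle g_1,g_2\rangle$ is not thin.

\medskip
\noindent{\it Part} (ii). Fix $j$ and $\gamma\in\Gamma$. If $x\in K_j$ and $\|x\|\leq X/\max(\|\gamma\|,\|\gamma^{-1}\|)$, then $x\gamma\in B_X'$. Hence, by Theorem~\ref{balls}, the coset $K_j\gamma$ contains a proportion of the ball which is bounded below as $X\to\infty$.

Let $a_1,a_2,a_3$ be a basis of $F_1$, and let $\Sigma$ be a finite generating set of $\Gamma$. Consider the finitely many cosets
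\begin{equation}\label{cosets}
K_2a_i,\qquad K_3a_i\qquad(i=1,2,3),\qquad\qquad K_1\sigma\qquad(\sigma\in\Sigma).
\end{equation}
For large $X$, the probability that $k$ independent elements miss one of them is at most $Ce^{-ck}$. It remains to show that a subgroup $\Delta$ which meets all the cosets (\ref{cosets}) is equal to $\Gamma$.

Such a subgroup contains elements $b_i=y_ia_i$ and $c_i=z_ia_i$, with $y_i\in K_2$ and $z_i\in K_3$. The groups $F_1,F_2,F_3$ commute with one another, so
$$[b_i,c_{i'}]=[a_i,a_{i'}],\qquad b_ixb_i^{-1}=a_ixa_i^{-1}\quad(x\in F_1).$$
Thus $\Delta\cap F_1$ is normal in $F_1$ and contains the commutators of the basis elements. It follows that $\Delta\supset K_1$. Since $\Delta$ meets $K_1\sigma$, it contains every $\sigma\in\Sigma$, and so $\Delta=\Gamma$. \qed

\medskip
\noindent{\bf Remark:} Part (ii) used only the order of magnitude of the counting functions. It therefore holds for the balls of every norm on the space of $n\times n$ matrices.

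\section{Arbitrary Zariski dense subgroups}\label{general}

In this section we prove Theorem~\ref{lower}. Following an idea of Abels, Margulis and Soifer \cite{AMS}, we move every tuple into ping-pong position by multiplying it by elements of a fixed finite set.

By Benoist and Labourie \cite{BL}, a Zariski dense subgroup of $\SL_n(\RR)$ contains an element whose eigenvalues have distinct moduli. Using Zariski density again, choose conjugates $p_1,\dots,p_k\in\Gamma$ of such an element so that $f_p(u_{p'})\neq0$ for all $p,p'\in\{p_1^{\pm1},\dots,p_k^{\pm1}\}$ with $p'\neq p^{-1}$.

We also need a test for Zariski density. Take any pair in $\SL_n(\RR)$ which generates a Zariski dense subgroup. By Burnside's theorem, certain words in this pair act on $\mathfrak{sl}_n$ as a basis of $\mathrm{End}(\mathfrak{sl}_n)$. The determinant of the same words, evaluated at a variable pair $(a,b)$, is a nonzero polynomial $Q$ on $\SL_n\times\SL_n$. If $Q(a,b)\neq0$ and $\langle a,b\rangle$ is infinite, then $\langle a,b\rangle$ is Zariski dense, since the Lie algebra of its closure is a nonzero invariant subspace of $\mathfrak{sl}_n$.

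Given $g_1,\dots,g_k\in\Gamma$ and $N\geq1$, and variables $s_i,t_i\in\SL_n(\RR)$, put
$$h_i=s_ig_it_i,\qquad\gamma_i=p_i^Nh_ip_i^N.$$
Consider the following $2k+1$ polynomial functions on $\SL_n(\RR)^{2k}$:
$$\frac{f_{p_i}(h_iu_{p_i})}{\|g_i\|},\qquad\frac{f_{p_i^{-1}}(h_i^{-1}u_{p_i^{-1}})}{\|g_i^{-1}\|}\qquad(1\leq i\leq k),\qquad Q(\gamma_1,\gamma_2).$$
Their degrees are bounded independently of the $g_i$ and $N$. The first $2k$ lie in a fixed compact set of nonzero polynomials, because $(s,t)\mapsto f(sytu)$ is not identically zero when the matrix $y$, the form $f$ and the vector $u$ are nonzero. The last one is nonzero, and we rescale it to have norm $1$ in a fixed finite-dimensional space of polynomials. Since $\SL_n^{2k}$ is irreducible, the product of the $2k+1$ functions also lies in a fixed compact set of nonzero polynomials.

As $\Gamma$ is Zariski dense, there is a finite set $S\subset\Gamma$ such that the maximum modulus on $S^{2k}$ is a norm on polynomials of the degree of this product. So at some point of $S^{2k}$ the product is bounded below in modulus. Each factor is bounded above on $S^{2k}$, hence each factor is bounded below at that point. We conclude that there is $c>0$, independent of the $g_i$ and $N$, such that for some choice of $s_i,t_i\in S$,
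$$|f_{p_i}(h_iu_{p_i})|\geq c\|h_i\|,\qquad|f_{p_i^{-1}}(h_i^{-1}u_{p_i^{-1}})|\geq c\|h_i^{-1}\|,\qquad Q(\gamma_1,\gamma_2)\neq0.$$

Decrease $c$ so that $|f_p(u_{p'})|\geq c$ whenever $p'\neq p^{-1}$, and fix $N$ as in Lemma~\ref{pingpong} with $R=2$. That lemma applies to every nonempty reduced word in $\gamma_1,\dots,\gamma_k$, and shows that its norm exceeds $1$. So the $\gamma_i$ generate a free group, which is Zariski dense by the choice of $Q$. It is thin, because finite index subgroups of $\SL_n(\ZZ)$ contain $\ZZ^2$ when $n\geq3$.

The map $(g_i)\mapsto(\gamma_i)$ is at most $|S|^{2k}$-to-one, and for a suitable constant $C>1$ it sends $(B_{X/C})^k$ into $(B_X)^k$. The probability in Theorem~\ref{lower} is therefore at least
$$|S|^{-2k}\big(|B_{X/C}|/|B_X|\big)^k.$$
Since $|B_X|\leq(2X+1)^{n^2}$, the ratio $|B_{X/C}|/|B_X|$ cannot tend to $0$. The same argument applies to $B_X'$. \qed

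\section{Other norms on the lattice}\label{norms}

We now prove Theorem~\ref{lattice}, using Lemma~\ref{mass} with $\delta=1$. Let $e_{ij}$ denote the elementary matrices, and put $z=e_{12}$. Consider the alphabet consisting of the matrices $e_{ij}^{\pm1}$, of size $R$, and the matrices $z^t$ with $t\neq0$, of size $R|t|(1+\log|t|)^{3/2}$. We have
$$\#\{t\geq1\;|\;t(1+\log t)^{3/2}\leq X\}\asymp w(X).$$
So, by Lemma~\ref{mass}(a), we can fix $R\geq2$ such that the alphabet has mass at most $1/(2C_0)$.

Let $\nu(g)$ be the least product of sizes over all words representing $g$. Then $\nu$ is symmetric and submultiplicative. The size of each letter is at least its norm, so $\nu(g)\geq\|g\|$. By Lubotzky, Mozes and Raghunathan \cite{LMR}, for $n\geq3$ every $g\in\SL_n(\ZZ)$ is a product of $O(\log(2\|g\|))$ matrices $e_{ij}^{\pm1}$. Hence $\nu(g)\leq(2\|g\|)^C$.

Summing Lemma~\ref{mass}(b) over the length of the word gives
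$$\#\{g\;|\;\nu(g)\leq X\}\ll w(X).$$
For each fixed $\gamma$, this ball contains $\gamma z^t$ for all $1\leq t\leq c_\gamma w(X)$, where $c_\gamma>0$ and $X$ is large. So each coset $\gamma\langle z\rangle$ has probability bounded below. So does the event that two given samples are $z^t$ and $z^{t'}$ with $t$ and $t'$ coprime.

Divide $k$ samples into disjoint pairs. With probability at least $1-Ce^{-ck}$, some pair generates $\langle z\rangle$, and every coset $e_{ij}\langle z\rangle$ contains a sample. The samples then generate $\SL_n(\ZZ)$. This proves the last assertion of the theorem.

For the assertion about pairs, let $\beta\in\SL_n(\ZZ)$ be a signed cyclic permutation matrix, so that $\beta e_{ij}\beta^{-1}=e_{i+1,j+1}^{\pm1}$ with indices modulo $n$. With probability bounded below, a random pair is $(z^t,\beta z^s)$ with $s,t\geq1$. We show that the group $\Delta$ generated by such a pair has finite index. Similar two-generator subgroups appear in \cite{Me}.

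Call $(i,j)$ \emph{good} if $\Delta$ contains a nontrivial power of $e_{ij}$. There are two rules.
\begin{itemize}
\item If $(i,j)$ and $(j,l)$ are good and $i\neq l$, then $(i,l)$ is good, by taking a commutator.
\item If $(i,j)$ is good, $i\neq2$ and $j\neq1$, then $(i+1,j+1)$ is good. Indeed $z$ commutes with $e_{ij}$, and we conjugate by $\beta z^s$.
\end{itemize}
Starting from $(1,2)$ and alternating the rules, we find that all pairs $(1,j)$ and $(2,j)$ are good. Hence for some $N\geq1$ the group $\Delta$ contains
$$z^{-s}e_{2n}^Nz^s=e_{2n}^Ne_{1n}^{-sN}.$$
Conjugating by $\beta z^s$ shows that $(3,1)$ is good. If $(i,1)$ is good with $i\geq3$, then every $(i,j)$ is good by the first rule. If moreover $i<n$, then $(i+1,1)$ is good by the second rule applied to $(i,n)$. So all pairs are good. By a theorem of Tits \cite{Ti76}, for $n\geq3$ and $N\geq1$ the matrices $e_{ij}^N$ generate a subgroup of finite index in $\SL_n(\ZZ)$. Hence $\Delta$ has finite index. \qed

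\section{Directions for further study}\label{future}

Several questions are left unanswered by these results.

First, in the groups of Theorem~\ref{balls} the series $\sum_{g\in\Gamma}\|g\|^{-\delta}$ converges at the critical exponent, and the proofs depend on this. A natural repair of the prediction in \cite{FR} is to assume that the series diverges. We have neither a proof nor a counterexample under that hypothesis. For the ordinary ball in the lattice itself, we prove nothing beyond Theorem~\ref{lower}.

Second, we have not tried to minimize $n$. Does generic thinness hold in every finitely generated Zariski dense subgroup of $\SL_3(\ZZ)$?

Finally, Theorem~\ref{main}(ii) is nontrivial only when $k$ is large, and a free product such as ours cannot be generated by two elements. Is there a Zariski dense subgroup of $\SL_n(\ZZ)$ which is generated by two random elements of its Euclidean ball with probability bounded away from $0$?

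\end{document}
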